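\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\mz{{\mathbb{Z}}}
\def\mn{{\mathbb{N}}}
\def\mq{{\mathbb{Q}}}
\def\field{{\mathbb{F}}}
\def\bigfield{{\mathbb{K}}}
\def\sepbeta{\beta_{\mathrm{sep}}}

\begin{document}

\title[Extremal modules and fields for separating invariants]
{Extremal modules and base fields for separating invariants of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modules of a finite abelian group that require separating invariants of the largest possible degree are classified, over an algebraically closed field of non-modular characteristic. The sharp degree bound is found in each dimension, together with the cases of equality. As an application, the known formula for the separating Noether number over the complex field is turned into a bound valid over every field, in every characteristic, and the fields over which this bound is attained are determined.
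\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a finite dimensional module for a finite group $G$ over a field $\field$. Any two $G$-orbits in $V$ are distinguished by some polynomial invariant. Denote by $\sepbeta(G,V)$ the least positive integer $d$ such that invariants of degree at most $d$ suffice for this. The supremum $\sepbeta^\field(G)$ of these numbers over all $V$ is the \emph{separating Noether number} of $G$ over $\field$, see \cite{kohls-kraft}.

Throughout the paper $G$ is abelian, and
\[G=C_{n_1}\oplus\dots\oplus C_{n_r},\qquad 1<n_r\mid\dots\mid n_1,\qquad \mathsf d^*(G)=\sum_{i=1}^r(n_i-1).\]
(For the trivial group put $n_1=1$.) Let $p_i$ be the least prime divisor of $n_i$. For $1\le k\le r+1$ define $b_k$ by
\[b_1=n_1,\qquad b_{2s}=n_1+\dots+n_s,\qquad b_{2s+1}=n_1+\dots+n_s+\frac{n_{s+1}}{p_{2s}}\qquad(s\ge1),\]
and set $b(G)=b_{r+1}$. Note that $b_1=b_2<b_3<\dots<b_{r+1}$.

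For algebraically closed $\field$ of characteristic not dividing $|G|$, Domokos \cite[Theorem 3.10]{domokos} proved that $\sepbeta^\field(G)\le\mathsf d^*(G)+1$, and found the groups for which equality holds. Exact values for various classes of groups were obtained in \cite{schefler1,schefler2,szz1,szz2}. Finally Huang \cite{huang} proved that $\sepbeta^{\mathbb C}(G)=b(G)$ for all $G$. This leaves the following problem.

\begin{question}\label{question}
Which $G$-modules, over which fields, need invariants of degree $b(G)$?
\end{question}

Over $\mathbb C$ this is the inverse problem for the separating Noether number, raised in \cite{szz2}. That paper gives necessary conditions in rank two. Huang \cite{huang} showed that for $r\ge2$ an extremal module involves at least $r+1$ distinct weights. To our knowledge no classification was available even in rank two. For other fields some particular values are known. For a prime $p$ one has $\sepbeta^{\mathbb R}(C_p)=p$ by \cite{bghr}, whereas $\sepbeta^{\mq}(C_p)\le3$ by \cite{domokos-fields}, where $C_3\oplus C_3$ over $\mathbb R$ is also treated. In the modular case, $p$-groups and cyclic groups over algebraically closed fields are settled in \cite{kohls-kraft}.

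We answer Question~\ref{question} for all finite abelian groups. Theorem~\ref{thm:main} shows that $b_k$ is the sharp bound for $k$-dimensional modules (over an algebraically closed field of non-modular characteristic), and classifies the modules attaining it. It contains Huang's formula, which our proofs do not use. In rank two the classification becomes a list of two infinite families and two sporadic modules (Corollary~\ref{cor:ranktwo}).

From the classification we deduce Theorem~\ref{thm:fields}, which has no hypothesis on the field. Write a finite abelian group as $P\oplus G$, where $P$ is the Sylow subgroup belonging to the characteristic of $\field$, and let $\zeta\in\overline\field$ be a root of unity of order $n_1$. Then
\[\sepbeta^\field(P\oplus G)\le|P|\,b(G),\]
\emph{with equality if and only if either $\zeta\in\field$, or $G$ is cyclic, $\zeta+\zeta^{-1}\in\field$ and $|\field|\ne n_1-1$.} In particular, this gives the separating Noether number of every finite abelian group over every algebraically closed field. We do not determine the exact value when the inequality is strict.

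Next we fix notation. For $a_1,\dots,a_k\in G$ consider the lattice of relations
\[L=\mathcal G(a_1,\dots,a_k)=\Big\{m\in\mz^k\colon\sum m_ja_j=0\Big\}.\]
For $J\subset\{1,\dots,k\}$ let $L_J$ consist of the $m\in L$ supported in $J$. We write $m(J)=\sum_{j\in J}m_j$, and call $|m|=\sum_jm_j$ the \emph{length} of a non-negative vector $m$. The standard basis of $\mz^k$ is $e_1,\dots,e_k$. Since $n_1\mz^k\subset L$, each $L_J$ is generated by its non-negative vectors.

If $\field$ contains a root of unity of order $n_1$, we identify $\hom(G,\field^\times)$ with $G$. A $G$-module $V$ then has coordinates $x_1,\dots,x_k$ that are $G$-eigenvectors, with \emph{weights} $a_1,\dots,a_k\in G$. We call $L$ the \emph{lattice of $V$}. The invariants are spanned by the monomials $x^m$ with $m\in L\cap\mn_0^k$. We use three results of \cite{domokos}, namely Theorem 2.1, Corollary 3.4 and Proposition 3.9 (i).
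\begin{itemize}
\item[(A)] If $\field$ is algebraically closed of characteristic not dividing $|G|$, then $\sepbeta(G,V)$ is the least $d\ge1$ such that every $L_J$ is generated by its non-negative vectors of length at most $d$.
\item[(B)] Let $a_1,\dots,a_k$ generate $G$, and let $\delta_i$ be the order of $a_i$ modulo $\langle a_1,\dots,a_{i-1}\rangle$. Then $\sum(\delta_i-1)\le\mathsf d^*(G)$. In case of equality the $\delta_i>1$ form a rearrangement of $n_1,\dots,n_r$.
\item[(C)] For any $a_1,\dots,a_k\in G$, the lattice $L$ is generated by its non-negative vectors of length at most $\mathsf d^*(G)+1$.
\end{itemize}

Several ideas below come from earlier work. Reducing relations modulo a middle invariant factor, and comparing a relation with its negative, is the method of \cite{schefler1,szz1}. Huang \cite{huang} combined it with the positive diameter theorem of Klopsch and Lev \cite{klopsch-lev}. The main new ingredient here is Theorem~\ref{thm:balanced}. It is a variant of the terminal lemma of White, Morrison--Stevens and Reid (see \cite{morrison-stevens,celaya}), with the hypothesis imposed only outside a subgroup of prime index. As in \cite{morrison-stevens}, the proof rests on the non-vanishing of Dirichlet $L$-series at $1$. Related sequences occur in the study of Hodge cycles on Fermat varieties \cite{aoki}. The exceptional triples of Corollary~\ref{cor:four} are familiar from the classification of canonical cyclic quotient singularities in dimension three \cite{morrison,ishida-iwashita}.

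\section{Characterization of balanced sequences}\label{sec:balanced}

By a \emph{character} of an abelian group we mean a homomorphism to $\mq/\mz$. For $x\in\mq/\mz$ let $[x]$ be its representative in $[0,1)$. In this section $Q$ is a finite abelian group with character group $\widehat Q$, and $\varphi\in\widehat Q$ has prime order $p$. Set
\[Q^\circ=Q\setminus\ker\varphi,\qquad\Omega=\{\psi\in\widehat Q\colon\varphi\in\langle\psi\rangle\}.\]
Then $Q^\circ$ generates $Q$, and $\Omega$ is the set of characters having no zero in $Q^\circ$. An unordered sequence $\psi_1,\dots,\psi_l$ in $\widehat Q$ is called \emph{balanced} if
\[\sum_{j=1}^l[\psi_j(c)]=\frac l2\qquad\text{for all }c\in Q^\circ.\]
We introduce three constructions.
\begin{itemize}
\item A \emph{pair} is a sequence $\psi,-\psi$ with $\psi\in\Omega$.
\item A \emph{cycle} is a sequence $p^i\omega+t\varphi$ ($0\le i<e$, $0<t<p$), where $\omega\in\widehat Q$ has order prime to $p$, and $e\ge1$ is minimal with $p^e\omega=\omega$.
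\item A \emph{splitting} replaces a term of the form $p\psi$ by the $p$ terms $\psi+t\varphi$ ($0\le t<p$).
\end{itemize}

\begin{theorem}\label{thm:balanced}
A sequence is balanced if and only if it arises from a concatenation of pairs and cycles by finitely many splittings.
\end{theorem}

Put $B(x)=[x]-\frac12$ for $x\ne0$, and $B(0)=0$. Comparing $c$ with $-c$, we see that a sequence is balanced exactly when its terms lie in $\Omega$ and $\sum_jB\circ\psi_j$ vanishes on $Q^\circ$. The analytic part of the proof is the following lemma.

\begin{lemma}\label{lemma:periodic}
For a balanced sequence $\psi_1,\dots,\psi_l$ and $\xi\in\widehat Q$ put
\[\nu(\xi)=\#\{j\colon\psi_j=\xi\}-\#\{j\colon\psi_j=-\xi\},\qquad F(\xi)=\sum_{i\ge0}p^{-i}\sum_{p^i\psi=\xi}\nu(\psi).\]
Then $F(\xi+\varphi)=F(\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
On the finite dimensional space of odd functions $f\colon Q^\circ\to\mathbb C$ define a linear operator $T$ by
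\[(Tf)(c)=\sum_{n\ge1,\ p\nmid n}\frac{f(nc)}n.\]
The series converges, because $n\mapsto f(nc)$, extended by zero to the multiples of $p$, is odd and periodic.

We claim that $T$ is injective. Given $f\ne0$, choose $c$ of least order $q$ with $f(c)\ne0$. Note that $p\mid q$. For $t$ prime to $q$ write $f(tc)=\sum_\chi\alpha_\chi\chi(t)$, where $\chi$ runs over the odd Dirichlet characters modulo $q$. By the choice of $c$, only the $n$ prime to $q$ contribute to $(Tf)(tc)$. Hence $(Tf)(tc)=\sum_\chi\alpha_\chi L(1,\chi)\chi(t)$. Since $L(1,\chi)\ne0$ by Dirichlet's theorem, $Tf\ne0$.

Put $E_\psi(c)=\sin2\pi\psi(c)$. The expansion $B(x)=-\frac1\pi\sum_{n\ge1}\frac{\sin2\pi nx}n$ gives $B\circ\psi-\frac1pB\circ(p\psi)=-\frac1\pi TE_\psi$ on $Q^\circ$. Iterating, we get
\[B\circ\psi=-\frac1\pi T\Big(\sum_{i\ge0}p^{-i}E_{p^i\psi}\Big).\]
As $T$ is injective, $\sum_j\sum_ip^{-i}E_{p^i\psi_j}$ vanishes on $Q^\circ$. Up to a non-zero constant factor, this function is $c\mapsto\sum_\xi F(\xi)\exp(2\pi\sqrt{-1}\,\xi(c))$. So the latter, as a function on $Q$, is unchanged on multiplication by $\exp(2\pi\sqrt{-1}\,\varphi(c))$. Now compare Fourier coefficients.
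\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
The distribution relation for $B$ says that
\[\sum_{t=0}^{p-1}B\circ(\psi+t\varphi)=B\circ(p\psi)\quad\text{on }Q^\circ.\]
Therefore splittings preserve balanced sequences. For a cycle the same relation gives the sum $\sum_{i<e}(B\circ(p^{i+1}\omega)-B\circ(p^i\omega))=0$, so cycles are balanced. Pairs are clearly balanced.

For the converse we use induction on the number of terms. If the sequence contains a pair or a cycle, remove it. A term of order $2$ would be equal to $\varphi$ and would itself be a cycle. So we may assume that $\xi$ is a term if and only if $\nu(\xi)>0$.

Let $p^a$ be the largest power of $p$ dividing the order of a term, and let $\psi$ be such a term. By definition,
\begin{equation}\label{eq:recursion}
F(\xi)=\nu(\xi)+\frac1p\sum_{p\eta=\xi}F(\eta).
\end{equation}
Here $a\ge1$, and $F$ vanishes on the characters of order divisible by $p^{a+1}$. Hence $F(\xi)=\nu(\xi)$ whenever $p^a$ divides the order of $\xi$.

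Suppose $a\ge2$. Lemma~\ref{lemma:periodic} gives $\nu(\psi+t\varphi)=\nu(\psi)>0$ for all $t$. Since $p\psi\in\Omega$, replacing these $p$ terms by $p\psi$ yields a shorter balanced sequence. Ours arises from it by a splitting.

Suppose $a=1$, and let $X$ be the group of characters of order prime to $p$. Then $\nu$ and $F$ are supported in $X\oplus\langle\varphi\rangle$, and $\nu$ vanishes on $X$. For $\eta\in X$, formula \eqref{eq:recursion} and Lemma~\ref{lemma:periodic} give $F(p\eta)=\frac1p\sum_tF(\eta+t\varphi)=F(\eta)$. Let $\omega$ be the component of $\psi$ in $X$. For $i\ge0$ and $0<t<p$ we obtain
\[\nu(p^i\omega+t\varphi)=F(p^i\omega)=F(\omega)=\nu(\psi)>0.\]
Thus the sequence contains a cycle, which can be removed.
\end{proof}

\begin{corollary}\label{cor:four}
The sequence $\varphi,\psi_1,\psi_2,\psi_3$ is balanced if and only if $\psi_1,\psi_2,\psi_3$ is, up to order, one of the following, with $\psi\in\Omega$:
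\begin{itemize}
\item[(1)] $\psi,-\psi,-\varphi$;
\item[(2)] $\psi,\psi+\varphi,-2\psi$, where $p=2$ and $4$ divides the order of $\psi$;
\item[(3)] $\psi,9\psi,11\psi$, where $p=2$ and $\psi$ has order $14$;
\item[(4)] $\psi,4\psi,7\psi$, where $p=3$ and $3\psi=-\varphi$.
\end{itemize}
In particular, a balanced sequence of four terms, two of which have order $p$, consists of two pairs.
\end{corollary}

\begin{proof}
The listed sequences are balanced by Theorem~\ref{thm:balanced}. For the converse, note that a balanced sequence of two terms is a pair, since its sum vanishes on $Q^\circ$. Note also that splittings only create terms of order divisible by $p^2$.

Let $p$ be odd. The cycle with $\omega=0$ is a union of pairs, so the term $\varphi$ comes from a pair $\varphi,-\varphi$. If $-\varphi$ is not split, we get (1). If it is split, then $p=3$ and we get (4).

Let $p=2$. Then $\psi_1,\psi_2,\psi_3$ is itself balanced. If a splitting is used to obtain it, then it arises by splitting a pair, and we get (2). Otherwise it contains $\varphi$, giving (1), or it is a cycle with $e=3$, giving (3).

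The last assertion follows on replacing $\varphi$ by a suitable generator of $\langle\varphi\rangle$.
\end{proof}

\section{Degree bounds and extremal modules}\label{sec:bounds}

In this section $G$ is non-trivial, and $\field$ is algebraically closed of characteristic not dividing $|G|$. For a character $\varphi$ of prime order of $L=\mathcal G(a_1,\dots,a_k)$ put
\[\lambda(\varphi)=\min\{|m|\colon m\in L\cap\mn_0^k,\ \varphi(m)\ne0\}.\]
Every proper subgroup of a lattice lies in the kernel of a character of prime order. So for a module $V\ne0$ with lattice $L$, statement (A) reads
\begin{equation}\label{eq:max}
\sepbeta(G,V)=\max\{\lambda(\varphi)\colon\varphi\text{ is a character of prime order of some }L_J\}.
\end{equation}
Call a character of prime order of $L_J$ \emph{minimal} if it vanishes on $L_I$ for all $I\subsetneq J$. Passing to a non-zero restriction does not decrease $\lambda$. Hence the maximum in \eqref{eq:max} is attained at a minimal character.

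\begin{lemma}\label{lemma:minimal}
Let $\varphi$ be a minimal character of order $p$ of $L=\mathcal G(a_1,\dots,a_k)$.
\begin{itemize}
\item[(i)] If $k\ge2$, then $k\le r+1$ and $p\mid n_{k-1}$.
\item[(ii)] If $k\le2$, then $\lambda(\varphi)\le n_1$. If equality holds and $G$ is cyclic, then $a_1=a_k$ generates $G$ and $\varphi((n_1-1)e_1+e_k)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The finite group $H=\mz^k/\ker\varphi$ contains the subgroup $Z=L/\ker\varphi$ of order $p$. If $k-1$ of the $e_j$ spanned $H/pH$, they would generate a subgroup of $H$ of index prime to $p$. That subgroup would contain $Z$, contrary to minimality. So $H$ has $p$-rank $k$, and $H/Z\cong\langle a_1,\dots,a_k\rangle$ has $p$-rank at least $k-1$.

(ii) The case $k=1$ is clear. Let $k=2$, and let $o_j$ be the order of $a_j$. As $\varphi(o_je_j)=0$, there is an $m\in L$ with $\varphi(m)\ne0$ and $0\le m_j<o_j$. For any such $m$, both $m$ and $(o_1,o_2)-m$ have length at least $\lambda(\varphi)$. Thus $\lambda(\varphi)\le n_1$, and equality forces $o_1=o_2=|m|=n_1$. If moreover $G$ is cyclic, then $L/n_1\mz^2$ is generated by a relation with $m_2=1$. Choosing this relation as $m$, we get $m=(n_1-1,1)$.
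\end{proof}

From now on fix $k$ with $3\le k\le r+1$, and put
\[s=\lfloor k/2\rfloor,\qquad N=n_{s+1},\qquad\rho=\#\{i\colon n_i>N\},\qquad d_i=n_i/N\quad(1\le i\le\rho).\]
Then $NG\cong C_{d_1}\oplus\dots\oplus C_{d_\rho}$. With $D=\mathsf d^*(NG)$ we have
\[b_k=N(D+s)\ \text{ for even }k,\qquad b_k=N(D+s+1/p_{k-1})\ \text{ for odd }k.\]

A \emph{nest} is a sequence $S_1,\dots,S_\rho$ of subsets of $\{1,\dots,k\}$ with two properties: for $i<i'$ the set $S_{i'}$ is contained in $S_i$ or disjoint from it, and each $R_i=S_i\setminus\bigcup_{i'>i}S_{i'}$ is non-empty. For a nest we put
\[h_i=\sum_{i'\colon S_{i'}\subseteq S_i}(d_{i'}-1).\]

\begin{lemma}\label{lemma:nest}
For any nest, the least length of an $x\in\mn_0^k$ satisfying
\begin{equation}\label{eq:nest}
x(S_i)\equiv h_i\pmod{d_i}\qquad(1\le i\le\rho)
\end{equation}
is $D$. It is attained by every $x\in\mn_0^k$ supported in $\bigcup R_i$ with $x(R_i)=d_i-1$ for all $i$.
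\end{lemma}

\begin{proof}
The set $S_i$ is the disjoint union of $R_i$ and the maximal members $S_{i'}\subsetneq S_i$ of the nest. The sum of the corresponding $h_{i'}$ is $h_i-(d_i-1)$. By descending induction on $i$ we get $x(S_i)\ge h_i-(d_i-1)$, and then $x(S_i)\ge h_i$ by \eqref{eq:nest}. Summing over the maximal members of the nest gives $|x|\ge D$. The second assertion is immediate.
\end{proof}

The next lemma is essentially the determination by Klopsch and Lev \cite{klopsch-lev} of the positive diameter and of the generating sets attaining it. We prove it in the form needed here.

\begin{lemma}\label{lemma:diameter}
Let $y_1,\dots,y_k\in NG$. For $z\in\langle y_1,\dots,y_k\rangle$ let $\ell(z)$ be the least length of an $x\in\mn_0^k$ with $\sum x_jy_j=z$. Then $\ell(z)\le D$. If equality holds for some $z$, then this $z$ is unique, and there are a nest and an isomorphism $NG\to\bigoplus_i\mz/d_i\mz$ that sends $z$ to $(h_i)_i$ and $\sum x_jy_j$ to $(x(S_i))_i$ for all $x\in\mz^k$.
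\end{lemma}

\begin{proof}
Put $A=NG$. Let $w_1,\dots,w_t$ be the distinct non-zero elements among the $y_j$. Order them so that $w_i$ has the largest order modulo $\langle w_1,\dots,w_{i-1}\rangle$ among $w_i,\dots,w_t$, and call this order $\delta_i$. Then $\delta_1\ge\dots\ge\delta_t$. Every element of $\langle w_1,\dots,w_t\rangle$ has a normal form $\sum l_iw_i$ with $0\le l_i<\delta_i$. Extending the $w_i$ to a generating sequence of $A$ and applying (B), we get $\ell(z)\le\sum(\delta_i-1)\le D$.

Suppose $\ell(z)=D$. Then the $w_i$ generate $A$, and $z=\sum(\delta_i-1)w_i$, which proves uniqueness. This is a shortest representation of $z$. Every normal form is a part of it, and is therefore a shortest representation too. In particular, the normal form $\delta_iw_i=\sum_{j<i}l_jw_j$ satisfies $\sum l_j\le\delta_i$. This excludes $\delta_i=1$, since the $w_j$ are distinct and non-zero. By (B) we get $t=\rho$ and $\delta_i=d_i$.

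The group $A/d_iA$ has order $d_i^{\,i}d_{i+1}\cdots d_\rho$, and the image of $\langle w_1,\dots,w_i\rangle$ in it has index at most $d_{i+1}\cdots d_\rho$. So this image is a free $\mz/d_i\mz$-module on the images of $w_1,\dots,w_i$. Consequently $d_i$ divides each $l_j$ above. It follows that $d_iw_i=d_iw_{\pi(i)}$ for some $0\le\pi(i)<i$, where $w_0=0$.

The elements $f_i=w_i-w_{\pi(i)}$ generate $A$ and satisfy $d_if_i=0$. Hence $A=\bigoplus\langle f_i\rangle$, with $f_i$ of order $d_i$. We have $w_i=f_i+f_{\pi(i)}+f_{\pi(\pi(i))}+\cdots$. Let $S_i$ be the set of those $j$ for which $f_i$ occurs in $y_j$. These sets form a nest with $R_i=\{j\colon y_j=w_i\}$, and $z=\sum h_if_i$.
\end{proof}

\begin{definition}\label{def:datum}
An \emph{extremal datum of size $k$} consists of a finite abelian group $Q$ with $NQ=0$, a character $\varphi\in\widehat Q$ of prime order $p$, generators $\psi_1,\dots,\psi_k$ of $\widehat Q$, and a nest $S_1,\dots,S_\rho$, subject to two conditions.
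\begin{itemize}
\item[(E1)] If $k$ is even, then $\psi_1,\dots,\psi_k$ arises from pairs and cycles by splittings. If $k$ is odd, then $p=p_{k-1}$, and $\varphi,\psi_1,\dots,\psi_k$ arises in this way.
\item[(E2)] There are (necessarily unique) characters $\theta_1,\dots,\theta_\rho\in\widehat Q$ with
\[\theta_i(c)=\frac1{d_i}\Big(h_i+\sum_{j\in S_i}[\psi_j(c)]\Big)+\mz\qquad\text{for all }c\in Q^\circ.\]
\end{itemize}
The \emph{lattice of the datum} consists of the $m\in\mz^k$ for which there is a $c\in Q$ with
\begin{equation}\label{eq:lattice}
\frac{m_j}N+\mz=\psi_j(c)\quad(1\le j\le k),\qquad\frac{m(S_i)}{n_i}+\mz=\theta_i(c)\quad(1\le i\le\rho).
\end{equation}
\end{definition}

We write $u(c)=([\psi_1(c)],\dots,[\psi_k(c)])$. The element $c$ in \eqref{eq:lattice} is determined by $m$, so $\varphi$ can be viewed as a character of the lattice of the datum.

\begin{proposition}\label{prop:sufficient}
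On the lattice of an extremal datum of size $k$ we have $\lambda(\varphi)=b_k$.
\end{proposition}

\begin{proof}
By (E2), the non-negative vectors belonging to a given $c\in Q^\circ$ are
\begin{equation}\label{eq:vectors}
m=N(u(c)+x),\qquad\text{where }x\in\mn_0^k\text{ satisfies \eqref{eq:nest}}.
\end{equation}
By (E1) and Theorem~\ref{thm:balanced}, we have $|u(c)|=s$ for even $k$, and $|u(c)|=s+1-[\varphi(c)]$ for odd $k$. The minimum of the latter expression on $Q^\circ$ is $s+1/p$. Now apply Lemma~\ref{lemma:nest}.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\varphi$ be a minimal character of order $p$ of $L=\mathcal G(a_1,\dots,a_k)$, and suppose $\lambda(\varphi)\ge b_k$. Then $\lambda(\varphi)=b_k$, and $L$ is the lattice of an extremal datum. In this datum $Q=L/(L\cap N\mz^k)$, the character $\psi_j$ is induced by $m\mapsto m_j/N$, and the character of prime order is induced by a non-zero multiple of $\varphi$.
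\end{proposition}

\begin{proof}
We have $L\cap N\mz^k=N\mathcal G(Na_1,\dots,Na_k)$. By (C), applied to $NG$, this lattice is generated by non-negative vectors of length at most $N(D+1)<b_k$. So $\varphi$ descends to $Q$. The $\psi_j$ have trivial common kernel, hence they generate $\widehat Q$.

Let $\ell$ be the function of Lemma~\ref{lemma:diameter} for $y_j=Na_j$. For $c\in Q$ put $z(c)=-\sum_j(N[\psi_j(c)])a_j$. The vectors of $L$ in the class $c$ are the $N(u(c)+x)$ with $x\in\mz^k$ and $\sum x_jy_j=z(c)$. Such a vector is non-negative exactly when $x$ is. Therefore
\begin{equation}\label{eq:key}
|u(c)|+\ell(z(c))\ge b_k/N\qquad\text{for all }c\in Q^\circ.
\end{equation}
On the other hand, $\ell(z(c))\le D$ and $|u(c)|+|u(-c)|\le k$.

If $k=2s$, these inequalities force $|u(c)|=s$ and $\ell(z(c))=D$ on $Q^\circ$. Thus $\psi_1,\dots,\psi_k$ is balanced.

If $k=2s+1$, they force $s<|u(c)|<s+1$ and $\ell(z(c))=D$ on $Q^\circ$. Put $\psi_0=-(\psi_1+\dots+\psi_k)$. Then $[\psi_0(c)]=s+1-|u(c)|$ on $Q^\circ$, so $\psi_0,\dots,\psi_k$ is balanced. In particular $\varphi\in\langle\psi_0\rangle$, so $p$ divides the order $q$ of $\psi_0$. An element $c$ with $\psi_0(c)=-1/q$ lies in $Q^\circ$ and has $|u(c)|=s+1/q$. Now \eqref{eq:key} gives $q\le p_{k-1}$, while $p_{k-1}\le p$ by Lemma~\ref{lemma:minimal}. Hence $q=p=p_{k-1}$, and we may replace $\varphi$ by its multiple $\psi_0$.

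In both cases (E1) follows from Theorem~\ref{thm:balanced}. Since $\ell(z(c))=D$ on $Q^\circ$, Lemma~\ref{lemma:diameter} provides a nest with the following properties. First, $Nx\in L$ if and only if $d_i\mid x(S_i)$ for all $i$. Second, for $c\in Q^\circ$ the equation $\sum x_jy_j=z(c)$ is equivalent to \eqref{eq:nest}. By the first property, $m\mapsto m(S_i)/n_i$ induces a character $\theta_i$ of $Q$. By the second, these characters satisfy (E2).

Clearly $L$ is contained in the lattice of this datum. Conversely, let $m$ and $c$ satisfy \eqref{eq:lattice}, and choose $m'\in L$ in the class $c$. Then $m-m'=Nx$ with $d_i\mid x(S_i)$ for all $i$, so $m\in L$. Finally, $\lambda(\varphi)=b_k$ by Proposition~\ref{prop:sufficient}.
\end{proof}

The following example is a version of the constructions in \cite{domokos,schefler1}.

\begin{lemma}\label{lemma:example}
Put $p=p_{k-1}$. There are $a_1,\dots,a_k\in G$ such that $\varphi(m)=m_1/p+\mz$ is a non-zero character of $\mathcal G(a_1,\dots,a_k)$ with $\lambda(\varphi)\ge b_k$.
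\end{lemma}

\begin{proof}
Consider the congruences
\begin{align*}
m_{2i-1}+m_{2i}&\equiv0\pmod{n_i}&&(1\le i\le s),\\
m_{2i}+m_{2i+1}&\equiv0\pmod{n_{k-i}}&&(1\le i<s),\\
(N/p)m_{2s}+m_{2s+1}&\equiv0\pmod N&&(\text{only for odd }k).
\end{align*}
Their moduli are $n_1,\dots,n_{k-1}$, so they define the kernel of a homomorphism $\mz^k\to G$. There is a solution with $m_1=1$. Let $m$ be a non-negative solution with $p\nmid m_1$. All moduli are divisible by $p$, so $p$ divides none of $m_1,\dots,m_{2s}$. Hence $m_{2i-1}+m_{2i}\ge n_i$ for $i\le s$, and $m_k\ge N/p$ if $k$ is odd.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group of rank $r\ge1$, and let $\field$ be algebraically closed of characteristic not dividing $|G|$.
\begin{itemize}
\item[(i)] For $k\ge1$, the maximum of $\sepbeta(G,V)$ over the $k$-dimensional $G$-modules is $b_{\min\{k,r+1\}}$.
\item[(ii)] For $3\le k\le r+1$, a $k$-dimensional module $V$ has $\sepbeta(G,V)=b_k$ if and only if its lattice is the lattice of an extremal datum of size $k$.
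\item[(iii)] For $r\ge2$, a module $V$ has $\sepbeta(G,V)=b(G)$ if and only if it has an $(r+1)$-dimensional direct summand as in (ii). For $r=1$ the condition is that $V$ has a faithful one-dimensional summand.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:minimal} and Proposition~\ref{prop:necessary}, if $\varphi$ is a minimal character of $L_J$, then $|J|\le r+1$ and $\lambda(\varphi)\le b_{|J|}$. So \eqref{eq:max} gives the upper bound in (i). It is attained by a weight of order $n_1$ or by Lemma~\ref{lemma:example}, after adding trivial summands if necessary.

Since $b_1=b_2<\dots<b_{r+1}$, equality in (ii) can only come from a minimal character with $|J|=k$. For $r\ge2$, equality in (iii) can only come from one with $|J|=r+1$. These statements therefore follow from Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. The case $r=1$ follows from Lemma~\ref{lemma:minimal} (ii).
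\end{proof}

When $n_1=N$, for instance for $G=C_n^r$, the nest is empty and (E2) is void. The next statement solves (E2) in a wide range of further cases. It applies whenever $n_s\ge3n_{s+1}$. It also applies if $\rho\ge1$ and all prime divisors of $|G|$ are at least $\max\{3,r\}$.

\begin{proposition}\label{prop:explicit}
Assume (E1), $\rho\ge1$, $d_\rho\ge3$ and $d_\rho>k-2\rho$. Then (E2) is equivalent to the following conditions, for all $i$:
\begin{itemize}
\item[(a)] $R_i$ consists of two indices $j,j'$, and $\psi_{j'}=-\psi_j$;
\item[(b)] $\sum_{S_{i'}\subseteq S_i}n_{i'}$ is divisible by $n_i$ if $p$ is odd, and by $n_i/2$ if $p=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Under (a), the right hand side in (E2) is the constant $\sum_{S_{i'}\subseteq S_i}n_{i'}/n_i$. A constant function on $Q^\circ$ extends to a character exactly when it is $0$, or $p=2$ and it is $1/2$. So it remains to deduce (a) from (E2).

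Put $d=d_\rho$ and $\alpha(c)=\sum_{j\in R_i}[\psi_j(c)]-1$. Subtract from $(d_i/d)\theta_i$ the characters $(d_{i'}/d)\theta_{i'}$ belonging to the maximal $S_{i'}\subsetneq S_i$. This gives a character $\theta$ equal to $\alpha/d+\mz$ on $Q^\circ$. Adding its values at $c$ and $-c$, we find $|R_i|\equiv2\pmod d$. This holds for all $i$. Hence $2\le|R_i|\le k-2(\rho-1)<d+2$, so $R_i=\{j,j'\}$.

Now $\alpha=B\circ\psi_j+B\circ\psi_{j'}$ and $|\alpha|<1$. Thus for $c\in Q^\circ$ and $p\nmid t$, the element $t\theta(c)$ lies in the arc $(-\frac13,\frac13)$. Let $q$ be the order of $\theta(c)$. If $p$ or $q$ is odd, the set of these multiples is closed under doubling, which forces $\theta(c)=0$. If $p=2$ and $q$ is even, all odd multiples of $1/q$ lie in the arc, which forces $q=4$. Then $|\alpha(tc)|=d/4\ge3/4$ for all odd $t$. But $\psi_j(c)$ has even order, so $|B(\psi_j(tc))|\le1/4$ for some odd $t$, and then $|\alpha(tc)|<3/4$. This is a contradiction. Hence $\alpha=0$ on $Q^\circ$, so $\psi_j,\psi_{j'}$ is a pair.
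\end{proof}

\begin{corollary}\label{cor:ranktwo}
Let $G=C_{n_1}\oplus C_n$ with $1<n\mid n_1$, and let $p$ be the least prime divisor of $n$. Then $\sepbeta(G,V)=n_1+n/p$ if and only if there is a decomposition $G=\langle g_1\rangle\oplus\langle g_2\rangle$, with $g_1,g_2$ of orders $n_1,n$, such that the weights of $V$ include $g_1$, $g_2$ and one of the following:
\begin{itemize}
\item[(1)] $g_1+t\frac npg_2$, where $0<t<p$;
\item[(2)] $(\frac n2-1)g_1+2g_2$, where $n_1=n$ is divisible by $4$;
\item[(3)] $5g_1+3g_2$, where $n_1=n=14$;
\item[(4)] $5g_1+2g_2$, where $n_1=n=9$.
\end{itemize}
\end{corollary}

\begin{proof}
We list the extremal data of size $3$ whose lattice $L$ is the lattice of a $G$-module. Here $N=n$, and $\psi_1,\psi_2,\psi_3$ is given by Corollary~\ref{cor:four}, so $\widehat Q=\langle\psi\rangle$. We have $L\subset(n/|Q|)\mz^3$, while $\mz^3/L$ has rank at most two. Hence $|Q|=n$.

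If $n_1=n$, then $L=n\mz^3+\mz m$, where $m$ is $(1,-1,-tn/p)$, $(1,1+n/2,-2)$, $(1,9,11)$ or $(1,4,7)$.

Let $d=n_1/n\ge2$. Condition (E2) says that $\alpha/d$ extends to a character, where $\alpha(c)=\sum_{j\in S_1}[\psi_j(c)]-1$. As before $|S_1|\equiv2\pmod d$, so $|S_1|=2$. By the symmetries of the triples in Corollary~\ref{cor:four}, we may assume that the characters indexed by $S_1$ are $\psi$ and $-w\psi$, with $0<w<n$. Take $c$ with $\psi(c)=1/n$. For $0<t<n$ with $p\nmid t$, the integer
\[\alpha(tc)-t\alpha(c)=\lfloor tw/n\rfloor\]
is divisible by $d$, so it differs from $1$. If $2\le w\le n/2$, the interval $[n/w,2n/w)$ contains two consecutive integers, a contradiction. If $w>n/2$, then $t=2$ shows that $p=2$. But for $p=2$ all the triples in the list have $w\le n/2$. Thus $w=1$, the triple is of type (1), and (E2) holds with $\theta_1=0$. The lattice is given by $m_1+m_2\equiv0\pmod{n_1}$ and $t(n/p)m_1+m_3\equiv0\pmod n$, for some $0<t<p$.

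The lattices found are exactly the $\mathcal G(a,g_1,g_2)$ with $a$ as in (1)--(4). They have index $|G|$, and two generating sequences of $G$ with the same lattice differ by an automorphism. Theorem~\ref{thm:main} (iii) completes the proof.
\end{proof}

\begin{remark}
In \cite{szz2,huang}, a non-negative relation is called a \emph{separating atom} if it is not in the group generated by the shorter ones. For $r\ge2$, Theorem~\ref{thm:main} describes all sets of $r+1$ elements that carry a separating atom of length $b(G)$. For even $r$ the atoms themselves are precisely the vectors \eqref{eq:vectors} with $\varphi(c)=-1/p$ and $|x|=D$. Indeed, if $\varphi(c)=0$, then $|u(c)|$ and $|u(-c)|$ are integers with sum at most $2s+1$. So $c$ or $-c$ contains a non-negative vector of length at most $N(D+s)$, and the shorter relations generate all of $\ker\varphi$.
\end{remark}

\begin{remark}
In general the solutions of (E2) depend on class numbers, so a purely combinatorial form of this condition should not be expected. Let $N=p$ be an odd prime, $\widehat Q=\langle\varphi\rangle$ and $\rho=1$, and let $d=d_1$ be a prime not dividing $2p$. Let $\nu_t$ be the number of $j\in S_1$ with $\psi_j=t\varphi$, minus the number with $\psi_j=-t\varphi$. Then (E2) says that $|S_1|\equiv2\pmod d$ and
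\[\sum_{0<t<p/2}2pB(tt'/p)\,\nu_t\equiv0\pmod d\qquad(0<t'<p/2).\]
By the formula $h_p^-=2p\prod_{\chi\text{ odd}}(-\frac12B_{1,\chi})$ for the relative class number of the $p$th cyclotomic field \cite[Theorem 4.17]{washington}, the matrix $(B(tt'/p))$ has determinant $\pm h_p^-/(2p)$. So the system has a non-zero solution modulo $d$ exactly when $d\mid h_p^-$, as for $p=23$ and $d=3$. Every solution occurs for a group $C_{pd}\oplus C_p^{r-1}$ with suitable $r$: add pairs to adjust $|S_1|$, and place the negatives of all the terms outside $S_1$.
\end{remark}

\section{Arbitrary base fields}\label{sec:fields}

Over a field lacking roots of unity, the weights occurring in a vector form a set stable under a Galois group. We first show that extremal sets of weights have almost no such symmetry.

\begin{proposition}\label{prop:galois}
Let $r\ge2$, and let $\varphi$ be a character of prime order $p$ of $L=\mathcal G(a_1,\dots,a_l)$ with $\lambda(\varphi)\ge b(G)$. If the set $\{a_1,\dots,a_l\}$ is stable under multiplication by an integer $\gamma$ prime to $n_1$, then $\gamma\equiv1\pmod{n_1}$.
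\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:minimal} and Proposition~\ref{prop:necessary}, $\varphi$ vanishes on $L_I$ whenever $|I|\le r$. In particular it vanishes on the relations with at most two non-zero coordinates. Moreover, it is non-zero on $L_J$ for some $J$ of size $k=r+1$, and Proposition~\ref{prop:necessary} applies to every such $J$. Fix one, and consider its datum, rescaling $\varphi$ accordingly.

We claim that $\gamma\psi_j=\psi_j$ for all $j\in J$. Given $j$, choose $j'$ with $\gamma a_{j'}=a_j$. The map $m\mapsto m+m_j(\gamma e_{j'}-e_j)$ preserves $\varphi$, and sends $L_J$ into $L_{J'}$, where $J'=(J\setminus\{j\})\cup\{j'\}$. Hence $\varphi$ is non-zero on $L_{J'}$, and $|J'|=k$. The map induces an isomorphism $L_J/n_1\mz^J\to L_{J'}/n_1\mz^{J'}$. So it identifies the groups $Q$ attached to $J$ and $J'$, and the characters attached to $J'$ are those of $J$ with $\psi_j$ replaced by $\gamma\psi_j$.

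If $k$ is even, both sequences of characters are balanced. Thus $[\gamma\psi_j(c)]=[\psi_j(c)]$ on $Q^\circ$, and the claim follows.

If $k$ is odd, the first sequence becomes balanced on adding $\varphi$, and the second on adding some $\varphi'$ of order $p$. Hence $\gamma\psi_j,-\psi_j,\varphi',-\varphi$ is balanced. By Corollary~\ref{cor:four} it consists of two pairs. So for each $j\in J$,
\[\gamma\psi_j=\psi_j\qquad\text{or}\qquad\psi_j=-\varphi\qquad\text{or}\qquad\gamma\psi_j=\varphi.\]
If $\gamma\equiv1\pmod p$, each alternative implies the first. Suppose $\gamma\not\equiv1\pmod p$. Then $p$ is odd, and the first alternative never holds, since $p$ divides the order of $\psi_j$. So all $\psi_j$ have order $p$, and no two of them form a pair. But by Theorem~\ref{thm:balanced}, a balanced sequence of characters of odd order $p$ is a union of pairs. As $k\ge3$, this is a contradiction. The claim is proved.

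The exponent of $Q$ is $N$. Otherwise $L_J\subset q\mz^J$ for some $q>1$, and $G$ would have a subgroup of rank $r+1$. So the claim gives $\gamma\equiv1\pmod N$.

Suppose $\gamma\not\equiv1\pmod{n_1}$. Then $\rho\ge1$, and we may assume $2\le\gamma\le n_1-N+1$. Take $j\in R_1$. By \eqref{eq:vectors} and Lemma~\ref{lemma:nest}, there is a non-negative $m\in L_J$ with $\varphi(m)\ne0$, $|m|=b(G)$ and $m_j\ge N(d_1-1)+1\ge\gamma$. Choose $j''$ with $a_{j''}=\gamma a_j$. Then $m-\gamma e_j+e_{j''}$ is a shorter non-negative relation with the same value of $\varphi$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:cyclic}
Let $G=C_n$ with $n\ge2$, and let $\varphi$ be a character of prime order of $\mathcal G(a_1,\dots,a_l)$ with $\lambda(\varphi)\ge n$. Then some $a_j$ is a generator $g$ of $G$, and all $a_i$ belong to $\{0,g,-g\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:minimal} to a minimal restriction of $\varphi$. We get indices $j,j'$, possibly equal, such that $a_j=a_{j'}=g$ generates $G$, and $\varphi(m)\ne0$ for $m=(n-1)e_j+e_{j'}$. Suppose $a_i=-tg$ with $2\le t\le n-2$, and put $q=\lceil n/t\rceil$. Consider the non-negative relations
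\[y=e_i+te_j,\qquad y'=e_i+(t-1)e_j+e_{j'},\qquad y''=qe_i+(qt-n)e_j.\]
The first two have length $t+1<n$. If $q=2$, then $|y''|=2+2t-n<n$. If $q>2$, then $t\le(n-1)/2$ and $q\le(n+1)/2$, so $|y''|\le q+t-1<n$. Thus $\varphi$ vanishes on $m=(q-1)y+y'-y''$, a contradiction.
\end{proof}

Recall that, degree by degree, the invariants over an extension field are spanned by the invariants over $\field$. In the next lemma the upper bound is the argument of \cite{kohls-kraft}. The lower bound adapts the evaluation of orbit sums at fixed points used in \cite{kohls-kraft,elmer-kohls}.

\begin{lemma}\label{lemma:modular}
Let $\field$ have positive characteristic, and let $P$ be an abelian group whose order $q$ is a power of the characteristic. Then $\sepbeta^\field(P\oplus G)=q\,\sepbeta^\field(G)$.
\end{lemma}

\begin{proof}
Put $d=\sepbeta^\field(G)$. Let $V$ be a $(P\oplus G)$-module, and let $f_1,\dots,f_t$ be $G$-invariants of degree at most $d$ separating the $G$-orbits. As a polynomial in $T,U_1,\dots,U_t$, the product $\prod_{g\in P}(T-\sum_iU_i\,g\cdot f_i)$ has coefficients that are $(P\oplus G)$-invariants of degree at most $qd$. If they agree at $v$ and $w$, unique factorization yields a $g\in P$ with $f_i(w)=f_i(gv)$ for all $i$. So $v$ and $w$ lie in the same orbit.

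Conversely, choose a $G$-module $W$ and points $v,w$ in different orbits that are not separated in degree less than $d$. Let $P$ permute the summands of $V=W^{\oplus q}$ regularly, and let $\Delta\colon W\to V$ be the diagonal map. Then $\Delta v$ and $\Delta w$ lie in different $(P\oplus G)$-orbits.

Let $f$ be an invariant on $V$ of degree less than $qd$. It is a linear combination of $P$-orbit sums of monomials. The sum over an orbit with more than one element vanishes on the diagonal, and a $P$-fixed monomial restricts to the $q$th power of a monomial. Hence $f\circ\Delta=h^q$ for a polynomial $h$ over $\overline\field$ of degree less than $d$. Since $q$th roots are unique, $h$ is $G$-invariant. Therefore $h(v)=h(w)$, and $f(\Delta v)=f(\Delta w)$.
\end{proof}

\begin{theorem}\label{thm:fields}
Let $\field$ be any field. Write a finite abelian group as $P\oplus G$, where $P$ is its Sylow subgroup for the characteristic of $\field$ (trivial in characteristic zero). Let $\zeta\in\overline\field$ be a root of unity whose order is the exponent $n_1$ of $G$. Then
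\[\sepbeta^\field(P\oplus G)\le|P|\,b(G).\]
Equality holds if and only if one of the following conditions is satisfied:
\begin{itemize}
\item[(i)] $\zeta\in\field$;
\item[(ii)] $G$ is cyclic, $\zeta+\zeta^{-1}\in\field$, and $|\field|\ne n_1-1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:modular} we may assume that $P$ is trivial. The case of trivial $G$ is clear. Otherwise the inequality follows from Theorem~\ref{thm:main} by extending scalars. Put $n=n_1$ and $\bigfield=\field(\zeta)$, and view $\Gamma=\mathrm{Gal}(\bigfield/\field)$ as a subgroup of $(\mz/n\mz)^\times$. Note that $\zeta+\zeta^{-1}\in\field$ if and only if $\Gamma\subset\{\pm1\}$.

Assume (i). If $G$ is cyclic, the points $0$ and $1$ of a faithful one-dimensional module are not separated in degree less than $n$. If $r\ge2$, take the module whose weights are given by Lemma~\ref{lemma:example} with $k=r+1$. An invariant monomial $x^m$ separates $(1,1,\dots,1)$ from $(\zeta^{n/p},1,\dots,1)$ exactly when $\varphi(m)\ne0$. So equality holds in both cases.

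Assume (ii) and $\zeta\notin\field$. Let a generator of $G$ act on the two-dimensional $\field$-space $\bigfield$ as multiplication by $\zeta$. The weights over $\bigfield$ are a generator of $G$ and its negative. Hence the invariants of degree less than $n$ are polynomials in the norm. By Hilbert's Theorem 90, the group of elements of norm one is isomorphic to $\bigfield^\times/\field^\times$, which has cardinality $|\field|+1\ne n$. So this group contains $\langle\zeta\rangle$ properly and is not a single orbit. Again equality holds.

Conversely, suppose that equality holds and $\Gamma\ne1$; thus $n\ge3$. Choose a module $V$ over $\field$, and points $v,w$ in different orbits that are not separated in degree less than $b(G)$. Take coordinates $x_j$ on $\bigfield\otimes V$ with weights $a_j$. The group $\Gamma$ fixes $v$ and permutes its isotypic components. So the set $\{a_j\colon x_j(v)\ne0\}$ is stable under multiplication by $\Gamma$, and the same holds for $w$.

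If $x_j(v)\ne0$, there is an invariant monomial of degree less than $b(G)$ that involves $x_j$ and does not vanish at $v$. Indeed, a power of $x_j$ will do, unless $a_j$ generates $G$. In that case take $x_j^{n-\gamma}x_{j'}$, where $\gamma\in\Gamma$, $1<\gamma<n$, $a_{j'}=\gamma a_j$ and $x_{j'}(v)\ne0$. It follows that $x_j(w)\ne0$. By symmetry, $v$ and $w$ have the same support $J$.

The homomorphism $L_J\to\bigfield^\times$, $m\mapsto x^m(w)/x^m(v)$, is non-trivial because the orbits differ. It is trivial on the non-negative vectors of length less than $b(G)$. These vectors therefore generate a proper subgroup of $L_J$, so $L_J$ has a character $\varphi$ of prime order with $\lambda(\varphi)\ge b(G)$. By Proposition~\ref{prop:galois}, $G$ is cyclic. By Lemma~\ref{lemma:cyclic}, the non-zero weights indexed by $J$ are $\pm g$ for a generator $g$, and $\Gamma=\{\pm1\}$.

It remains to exclude $|\field|=n-1$. Write $v=v_0+v_++v_-$ according to the weights $0,g,-g$, and similarly for $w$. The non-trivial element of $\Gamma$ interchanges $v_+$ with $v_-$, and $w_+$ with $w_-$. The invariants of degree at most two give $w_0=v_0$ and $w_+\otimes w_-=v_+\otimes v_-\ne0$. Hence $w_+=\tau v_+$ and $w_-=\tau^{-1}v_-$ for some $\tau\in\bigfield$ of norm one. If $|\field|=n-1$, then $\tau^n=\tau^{|\field|+1}=1$. Then $w$ lies in the orbit of $v$, a contradiction.
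\end{proof}

\begin{corollary}
For a finite abelian group $G$ we have $\sepbeta^{\mathbb R}(G)<\sepbeta^{\mathbb C}(G)$, unless $G$ is cyclic or an elementary abelian $2$-group. In those two cases the numbers are equal.
\end{corollary}

\begin{proof}
Over $\mathbb R$, condition (i) of Theorem~\ref{thm:fields} means $n_1\le2$, and condition (ii) holds for every cyclic group.
\end{proof}

\end{document}
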